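\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\ku}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
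\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\be}{\bm{e}}
\newcommand{\bv}{\bm{v}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}

\title[A short proof of the counting theorem on flag varieties]{A short proof of the counting theorem for rational approximations on rank one flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pfitscher determined the asymptotic number of rational approximations to almost every point of a rank one flag variety. We give a short proof that works below and at the Diophantine exponent at once, with a power saving in both cases. The counting function is compared with an ergodic average over the group of translations and dilations of the open cell. To estimate this average we need only exponential mixing and Siegel sets.
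\end{abstract}

\maketitle

\section{Introduction}

For a non-increasing positive function $\psi$, Khintchine \cite{Khintchine26} showed that a single series decides whether a typical real number $x$ has infinitely many approximations with $|qx-p|<\psi(q)$. When the series diverges, Schmidt \cite{Schmidt60} proved that the number of approximations with $q<T$ is almost surely asymptotic to its expected value. Pfitscher \cite{P24} obtained a theorem of this kind for flag varieties of rank one, a class that includes Grassmannians and most rational quadrics. The purpose of this paper is to give a simpler proof of his results.

\subsection{Main results}
Let $\bG$ be a connected, simply connected, almost $\Q$-simple $\Q$-group. Let $\bP$ be a maximal parabolic $\Q$-subgroup whose unipotent radical is abelian, and put $\bX=\bG/\bP$. Ordinary letters denote real points. We fix a maximal compact subgroup $K$ of $G$ and a $K$-invariant Riemannian metric on $X$, with distance $d(\cdot,\cdot)$. We write $\sigma_X$ for the $K$-invariant probability measure on $X$, and $d=\dim X$.

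Let $\pi:\bG\to\GL(\bV)$ be an irreducible $\Q$-representation generated by a rational line $x_0$ of highest weight $\chi$ and with stabilizer $\bP$. We identify $\bX$ with the orbit of $x_0$. Fix a lattice $\bV(\Z)\subset\bV(\Q)$ and a $K$-invariant Euclidean norm on $V$. The height $H(v)$ of $v\in\bX(\Q)$ is the norm of a primitive lattice vector on the line $v$. Let $\beta=\beta_\chi>0$ be the Diophantine exponent of $X$ for this height \cite{deSaxce20}; its value is given by \eqref{eq:beta} below. For $\psi:(0,\infty)\to(0,\infty)$, $x\in X$ and $T\geq1$, set
\begin{gather*}
\cN_\psi(x,T)=\#\{v\in\bX(\Q): d(x,v)<\psi(H(v)),\ 1\leq H(v)<T\},\\
\Psi(T)=\int_1^T\psi(y)^d\,y^{\beta d}\,\frac{\mathrm{d}y}{y}.
\end{gather*}

\begin{thmx}[Counting below and at the Diophantine exponent]\label{thm:A}
Let $\psi$ be non-increasing. Suppose that, for some $\tau>0$ and $C>1$,
\begin{equation}\label{eq:hyp}
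C^{-1}y^{-\beta}\leq\psi(y)\leq Cy^{-\tau}\qquad\text{for all large }y.
\end{equation}
Then there is $\varepsilon>0$ such that, for $\sigma_X$-almost every $x\in X$, as $T\to\infty$,
\[
\cN_\psi(x,T)=\varkappa\,\Psi(T)\bigl(1+O_x(\Psi(T)^{-\varepsilon})\bigr).
\]
The constant $\varkappa>0$ does not depend on $\psi$ and is given by \eqref{eq:kappa}.
\end{thmx}

\begin{remark}
The case $\psi(y)\asymp y^{-\tau}$ with $0<\tau<\beta$ is the main theorem of \cite{P24}, its Theorem~A. For $\psi(y)=cy^{-\beta}$ we have $\Psi(T)=c^d\ln T$. This case is \cite[Theorem~B]{P24}, together with the error term added in \cite[Theorem~E]{P25}. Condition \eqref{eq:hyp} also allows functions that are not comparable to a power.
\end{remark}

The remaining theorem of \cite{P24}, its Theorem~C, follows from the same estimate. Let $\cN_\chi(x,r,T)$ be the number of rational points with $1\leq H(v)<T$ in the open ball $B_X(x,r)$.

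\begin{thmx}[Equidistribution of rational points]\label{thm:B}
There is $\varepsilon'>0$ such that, uniformly in $x\in X$ and $r>0$, as $T\to\infty$,
\[
\cN_\chi(x,r,T)=\varkappa'\,\sigma_X(B_X(x,r))\,T^{\beta d}+O(T^{\beta d-\varepsilon'}).
\]
The constant $\varkappa'>0$ is given by \eqref{eq:kappa}.
\end{thmx}

\subsection{Context and applications}
On spheres, such counting results were proved by Alam and Ghosh \cite{AG22}, Ouaggag \cite{Ouaggag23}, and Kelmer and Yu \cite{KY23}; see also \cite{KY26}. The method of Kelmer and Yu needs the second moment of a Siegel transform, which can be infinite on other flag varieties \cite[Theorem~C]{P25}.

The proof in \cite{P24} builds on work of Huang and de Saxc\'e \cite{HS25}. It cuts the counting region into dyadic pieces and moves each piece to a well-rounded set by a diagonal flow. It then counts in these sets, uniformly for lattices that are not too far in the cusp. This takes effective equidistribution of horospheres, then of larger periodic orbits, and a bound on the excursions of typical trajectories. The critical exponent is treated separately, by Birkhoff's theorem in \cite{P24} and by effective double equidistribution of $K$-orbits in \cite{P25}.

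For Grassmannians, Pfitscher and Yu \cite{PY26} have recently gone further. They allow every non-increasing $\psi$ in the divergence case, and approximating subspaces of another dimension. We do not recover these extensions. Their proof also cuts the region into shells and renormalizes them. Small and large shells are estimated by different methods, the large ones through the equidistribution theorem of \cite{P24}.

The principal examples of \cite{P24} are covered by the following statement.

\begin{corollary}\label{cor:examples}
Let $X$ be one of the following.
\begin{enumerate}
\item The Grassmannian of $j$-planes in $\R^q$, $1\leq j<q$, with the Pl\"ucker height.
\item The projective quadric of a non-degenerate isotropic rational quadratic form in $d+2\geq3$ variables that is not a sum of two hyperbolic planes over $\Q$, with the height from the ambient projective space.
\end{enumerate}
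Then Theorems~\ref{thm:A} and~\ref{thm:B} hold for $X$, with $\beta=q/(j(q-j))$ in the first case and $\beta=1$ in the second.
\end{corollary}

\subsection{Method}
The translations and dilations of the open cell of $X$ form a subgroup $B\simeq\R^d\rtimes\R$ of $G$, which acts simply transitively on an open part of the cone over $X$. The counting region is thus essentially a subset $E$ of $B$. Convolving its indicator function with a narrow bump $f$ changes it very little. After this convolution, the number of lattice points in $E$ becomes
\[
\int_E\widehat f(b^{-1}z)\dd b ,
\]
where $\widehat f$ is the Siegel transform of $f$, a function on $G/\G$ for an arithmetic group $\G$. This is an ergodic average, and we estimate it in $L^1$ in two steps.

First, the average of a smooth compactly supported function over \emph{any} large subset of $B$ has small variance. The reason is that correlations decay polynomially, while balls in $B$ grow only polynomially. Second, $\widehat f$ is an integral of such functions, each of mass one. For each of them we take a weighted geometric mean of the variance bound and the trivial $L^1$ bound, and the result is integrable over a Siegel set.

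Since the shape of $E$ plays no part in these two steps, we need no decomposition into shells, no equidistribution theorem for periodic orbits or $K$-orbits, no control of excursions, and no distinction between $\tau<\beta$ and $\tau=\beta$. Beyond structure theory, we quote only classical reduction theory and exponential mixing. Both are also used in \cite{P24}. On the other hand, we do not describe the set of full measure, whereas the proof in \cite{P24} does so for $\tau<\beta$.

Several ideas are borrowed. The passage to the cone and its decomposition into orbits are as in \cite{P24,HS25}, and unfolding is as in \cite{DRS93,EM93}. Counting by a quantitative mean ergodic theorem is the method of Gorodnik and Nevo \cite{GN12}, applied to a Schmidt-type theorem on groups in \cite{GGN22}. At the critical exponent the count was written as a Birkhoff sum in \cite{APT16,AG22}. The descent from $G/\G$ to $X$ by thickening along $P$, followed by a Borel--Cantelli argument, is that of \cite{KY23,PY26}. Moments of order less than two were used for this problem in \cite{P25,PY26}, and Lemma~\ref{lem:reduction} takes the place of the $L^{1+\varepsilon}$-integrability used there. Our contribution is to treat the whole region as one average over $B$, and to estimate that average as in Lemma~\ref{lem:L1}.

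\subsection{Notation and conventions}
The notations $F\lesssim F'$ and $F=O(F')$ mean that $|F|$ is at most a constant times $F'$, and $F\asymp F'$ means $F\lesssim F'\lesssim F$. Constants may depend on the data fixed before Theorem~\ref{thm:A}. Any other dependence is indicated. We write $n=\dim V$, and $\omega_d$ for the volume of the unit ball of $\R^d$.

\section{Notation and preliminary results}

\subsection{The cone over $X$ and the affine group}
We use the structure of parabolic subgroups as in \cite[\S11]{Borel69} and \cite[\S4]{BT65}. Write $\bP=\bM\bA\bU$. Here $\bU$ is the unipotent radical, $\bA$ is a one-dimensional $\Q$-split torus, and $\bM$ is a connected reductive $\Q$-group that centralizes $\bA$ and has no non-trivial $\Q$-character. Let $\ku^-$ be the Lie algebra of the unipotent radical opposite to $U$.

The Lie algebra $\ku$ of $U$ is graded by the coefficient of the simple root that defines $\bP$, and it is generated in degree one. Being abelian, it lies entirely in degree one. Hence the Lie algebra of $\bA(\R)$ contains an element $Z$ with $\ad Z=1$ on $\ku$ and $\ad Z=-1$ on $\ku^-$. Put $a_t=\exp(tZ)$, and define $\beta>0$ by
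\begin{equation}\label{eq:beta}
\chi(a_t)=e^{t/\beta}.
\end{equation}
This is de Saxc\'e's formula for the Diophantine exponent \cite[Th\'eor\`eme~2.4.5]{deSaxce20}. Our proofs use only \eqref{eq:beta}.

Let $\cV$ be the set of non-zero vectors $\bv\in V$ with $[\bv]\in X$, \emph{taken up to sign}. Let $\be\in\cV$ be the unit vector on $x_0$, and let $L=\{p\in P:\chi(p)^2=1\}$ be its stabilizer. Then $P=\{a_t\}\ltimes L$, and $MU$ has finite index in $L$. The group $L$ is unimodular because $\bM\bU$ has no non-trivial $\Q$-character.

The elements $b(u,t)=\exp(u)a_t$, for $u\in\ku^-$ and $t\in\R$, form a group $B$ with the law
\begin{equation}\label{eq:law}
b(u,t)\,b(u',t')=b(u+e^{-t}u',\,t+t').
\end{equation}
By the Bruhat decomposition, multiplication is a diffeomorphism from $B\times L$ onto an open subset of $G$ of full measure. Accordingly, $b\mapsto b\be$ identifies $B$ with the part of $\cV$ that lies above the open cell $\exp(\ku^-)x_0$.

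\subsection{Distance and height in coordinates}
For $\bv\in\cV$, put
\[
\rho(\bv)=d(x_0,[\bv]),\qquad s(\bv)=\beta\ln\|\bv\|.
\]
Give $\ku^-$ the Euclidean norm $|\cdot|$ for which the chart $u\mapsto\exp(u)x_0$ has isometric derivative at $0$. In normal coordinates at $x_0$, this chart is $u\mapsto u+O(|u|^2)$. Moreover, $\|b(u,t)\be\|=e^{t/\beta}\|\exp(u)\be\|$. So for small $u$ and all $t$,
\begin{equation}\label{eq:chart}
\rho(b(u,t)\be)=|u|\,(1+O(|u|)),\qquad s(b(u,t)\be)=t+O(|u|).
\end{equation}

\subsection{Measures and norms}
Let $\G$ be the stabilizer of $\bV(\Z)$ in $G$. As $\ker\pi$ is finite, $\G$ is commensurable with $\bG(\Z)$. Let $\mu$ be the invariant probability measure on $\Omega=G/\G$, and let $\mathrm{d}g$ be the Haar measure on $G$ that induces it. Norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to $\mu$. On $B$ we use the left Haar measure
\[
\mathrm{d}b=e^{td}\dd u\dd t,\qquad m(E)=\int_E\mathrm{d}b.
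\]
Inversion carries $\mathrm{d}b$ to $\mathrm{d}u\dd t$. By \cite[Theorem~8.32]{Knapp02}, we can normalize the Haar measure on $L$ and the left Haar measure on $P$ so that, for Borel functions $\phi\geq0$,
\begin{equation}\label{eq:Haar}
\int_G\phi(g)\dd g=\int_B\int_L\phi(bl)\dd l\dd b=\int_P\int_K\phi(pk)\dd k\dd p ,
\end{equation}
where $\mathrm{d}k$ is the Haar probability measure.

Fix a Euclidean norm on the Lie algebra $\kg$ of $G$. Let $\|g\|\geq1$ be the largest of the operator norms of $g$ and $g^{-1}$ on $V$ and on $\kg$. This function is submultiplicative. For all $R>0$,
\begin{equation}\label{eq:growth}
\#\{\gamma\in\G:\|\gamma\|\leq R\}\lesssim R^{n^2},\qquad m\{b\in B:\|b\|\leq R\}\lesssim R^{2d}.
\end{equation}
The first bound holds because $\pi(\G)$ consists of integer matrices. For the second, $\Ad b(u,t)$ acts on $\ku^-$ by $e^{-t}$ and sends $Z$ to $Z+u$. So $\|b(u,t)\|\leq R$ forces $e^{|t|}\leq R$ and $|u|\lesssim R$.

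\subsection{Reduction theory}
Let $\cL\subset\cV$ be the set of primitive vectors of $\bV(\Z)$ in $\cV$. It is $\G$-invariant, and $\bv\mapsto[\bv]$ is a bijection from $\cL$ to $\bX(\Q)$.

\begin{lemma}\label{lem:reduction}
There are finitely many $g_i\in G$ such that $\cL=\bigsqcup_i\G g_i\be$. Put $\Lambda_i=L\cap g_i^{-1}\G g_i$. Then there are $\varepsilon_0\in(0,1]$ and Borel sets $\cF_i$ such that
\[
L=\bigsqcup_{\lambda\in\Lambda_i}\lambda\cF_i\qquad\text{and}\qquad\int_{\cF_i}\|l\|^{\varepsilon_0}\dd l<\infty .
\]
\end{lemma}

\begin{proof}
The group $\bG(\Q)$ is transitive on $\bX(\Q)$ \cite[Th\'eor\`eme~4.13]{BT65}, and an arithmetic subgroup has finitely many orbits on $\bG(\Q)/\bP(\Q)$ \cite[Proposition~15.6]{Borel69}. This gives the $g_i$, each of the form $ga_t$ with $g\in\bG(\Q)$. Conjugation by a fixed $a_t$ preserves $L$, and changes $\mathrm{d}l$ and $\|l\|$ by bounded factors. It therefore suffices to treat a subgroup $\Lambda$ commensurable with $L\cap\bG(\Z)$.

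By \cite[Th\'eor\`eme~13.1]{Borel69}, there are a Siegel set $\mathfrak S\subset M$ and a finite set $F\subset M$ with $M=\mathfrak SF(\Lambda\cap M)$. Recall from \cite[\S12]{Borel69} that $\mathfrak S$ consists of products $kaw$. The factors $k$ and $w$ range over compact sets. The factor $a$ ranges over the positive elements of a maximal $\Q$-split torus of $\bM$ at which the values $y_j$ of the simple roots are at most a fixed constant. Since $\bM$ has no non-trivial $\Q$-character, the $y_j$ are coordinates for $a$. Haar measure is the product of finite measures in $k$ and $w$ with $\prod_jy_j^{n_j-1}\dd y_j$, where $n_j\geq1$ is the coefficient of the $j$-th simple root in the sum of the positive roots. As $\|kaw\|\lesssim\prod_jy_j^{-N_0}$ for some $N_0$, a small positive power of the norm is integrable on $\mathfrak S$.

Choose a compact $W\subset U$ with $U=W(\Lambda\cap U)$, and a finite set $F'$ with $L=F'MU$. The same power of the norm is integrable on $\Sigma=F'\mathfrak SFW$, and $L=\Sigma\Lambda$ because $M$ normalizes $U$. Inversion preserves both $\mathrm{d}l$ and $\|l\|$, so any Borel fundamental domain contained in $\Sigma^{-1}$ has the required property.
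\end{proof}

With $\vol(X)$ the Riemannian volume of $X$, the constants in our theorems are
\begin{equation}\label{eq:kappa}
\varkappa=\beta\,\omega_d\,\varkappa_0,\qquad\varkappa'=\frac{\vol(X)}{d}\,\varkappa_0,\qquad\text{where}\quad\varkappa_0=\sum_i\int_{\cF_i}\mathrm{d}l .
\end{equation}

\subsection{Exponential mixing}
For $\Phi\in C_c^\infty(\Omega)$, let $\cS_\ell(\Phi)$ be the largest supremum norm of a derivative of $\Phi$ of order at most $\ell$, taken along a fixed basis of $\kg$.

\begin{thm}[{Kleinbock and Margulis \cite[Corollary~3.5]{KM99}}]\label{thm:mixing}
There are $\xi>0$ and $\ell\geq1$ such that, for all real $\Phi\in C_c^\infty(\Omega)$ and all $g\in G$,
\[
\Bigl|\int_\Omega\Phi(g^{-1}z)\,\Phi(z)\dd\mu(z)-\Bigl(\int_\Omega\Phi\dd\mu\Bigr)^2\Bigr|\lesssim\|g\|^{-\xi}\,\cS_\ell(\Phi)^2 .
\]
\end{thm}

The cited result concerns an irreducible non-uniform lattice in a connected center-free semisimple group without compact factors. It gives exponential decay in the distance from $g$ to the identity, with an $L^2$ Sobolev norm. That norm is $O(\cS_\ell)$, and $\ln\|g\|$ grows at most linearly with the distance, whence the form above.

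The hypotheses hold here. The group $G$ is connected because $\bG$ is simply connected. As $\bG$ is almost $\Q$-simple and $\Q$-isotropic, $G$ has no compact factor and $\G$ is irreducible and non-uniform. The center of $G$ acts on $V$ by $\pm1$, so it lies in $\G$ and can be factored out.

\section{Diophantine approximation and counting in the mean}

Both theorems follow from the next estimate, which is proved in Sections~\ref{sec:affine} and~\ref{sec:mixing}.

\begin{proposition}\label{prop:mean}
There are $D>0$ and $\theta\in(0,1)$ with the following property. Let $c>0$, and let $\delta>0$ be small enough in terms of $c$. Let $Y\geq1$, and let $\psi$ be non-increasing with
\[
cy^{-\beta}\leq\psi(y)\leq\delta\qquad\text{for all }y\geq Y.
\]
Then, for all $T\geq1$,
\[
\int_X\bigl|\cN_\psi(x,T)-\varkappa\Psi(T)\bigr|\dd\sigma_X(x)\lesssim_c\delta\,\Psi(T)+\delta^{-D}\Psi(T)^{1-\theta}+Y^n+\Psi(Y).
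\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Constants here may depend on $\psi$. By \eqref{eq:hyp}, the continuous function $\Psi$ increases to infinity. For small $\delta$, the proposition applies with $c=C^{-1}$ and $Y=(C/\delta)^{1/\tau}$. Put $D'=\max\{D,n/\tau,\beta d/\tau\}$, so that $Y^n+\Psi(Y)\lesssim\delta^{-D'}$. Taking $\delta=\Psi(T)^{-3\varepsilon}$ with $3\varepsilon=\theta/(D'+1)$, we get for large $T$
\[
\int_X\Bigl|\frac{\cN_\psi(x,T)}{\Psi(T)}-\varkappa\Bigr|\dd\sigma_X(x)\lesssim\Psi(T)^{-3\varepsilon}.
\]
Define $T_j$ by $\Psi(T_j)=j^{1/\varepsilon}$. Then
\[
\int_X\sum_{j}j\,\Bigl|\frac{\cN_\psi(x,T_j)}{\Psi(T_j)}-\varkappa\Bigr|\dd\sigma_X(x)\lesssim\sum_jj^{-2}<\infty .
\]
Hence, for almost every $x$, we have $\cN_\psi(x,T_j)=\varkappa\Psi(T_j)(1+O_x(1/j))$. Both $\cN_\psi(x,\cdot)$ and $\Psi$ are non-decreasing, and $\Psi(T_{j+1})/\Psi(T_j)=1+O(1/j)$. So the same formula holds with $T_j$ replaced by any $T\in[T_j,T_{j+1}]$, and for such $T$ we have $j\asymp\Psi(T)^{\varepsilon}$.
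\end{proof}

\section{Counting functions as averages over the affine group}\label{sec:affine}

For $0<\delta\leq1$, let $\cO_\delta=\{b(u,t):|u|\leq\delta,\ |t|\leq\delta\}$. Fix a non-zero smooth function $f_1\geq0$ on $\ku^-\times\R$, supported in $\{|u|\leq1,\ |t|\leq1\}$. Define $f$ on $\cV$ by
\[
f(b(u,t)\be)=c_\delta\,f_1(u/\delta,t/\delta),\qquad f=0\ \text{ outside }B\be,
\]
where $c_\delta\asymp\delta^{-d-1}$ is chosen so that $\int_Bf(b\be)\dd b=1$. By left invariance of $\mathrm{d}b$,
\begin{equation}\label{eq:J}
\int_Bf(b^{-1}\bv)\dd b=\begin{cases}J&\text{if }\bv\in B\be,\\0&\text{otherwise,}\end{cases}
\end{equation}
where $J=\int_Bf(b^{-1}\be)\dd b=\iint f(b(u,t)\be)\dd u\dd t=1+O(\delta)$.

We define the Siegel transform of $f$, and the integral of a function $\Phi$ on $\Omega$ along a bounded Borel set $E\subset B$, by
\[
\widehat f(g\G)=\sum_{\bv\in\cL}f(g\bv),\qquad\cA_E\Phi(z)=\int_E\Phi(b^{-1}z)\dd b .
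\]
Let $P_\delta$ be the ball of radius $\delta$ about the identity of $P$, for a fixed left-invariant Riemannian metric.

\begin{lemma}\label{lem:compare}
Let $\delta$ be small and $p\in P_\delta$, and suppose that $p\bv\in b(u,t)\,\cO_\delta\,\be$. Assume either that $\rho(\bv)\leq\delta$, or that $|u|\leq\delta$ and $t\geq0$. Then
\[
s(\bv)=t+O(\delta),\qquad\rho(\bv)=(1+O(\delta))\,|u|+O(\delta e^{-t}).
\]
\end{lemma}

\begin{proof}
The element $p$ fixes $x_0$, and it changes norms on $V$ and distances on the compact manifold $X$ by factors $1+O(\delta)$. Hence
\begin{equation}\label{eq:p}
s(p\bv)=s(\bv)+O(\delta),\qquad\rho(p\bv)=(1+O(\delta))\,\rho(\bv).
\end{equation}
By \eqref{eq:law}, we have $p\bv=b(u',t')\be$ with $|u'-u|\leq\delta e^{-t}$ and $|t'-t|\leq\delta$. Either assumption gives $|u'|\lesssim\delta$. Now apply \eqref{eq:chart} to $b(u',t')$.
\end{proof}

Let $c,\delta,Y,\psi$ be as in Proposition~\ref{prop:mean}, and let $T>Y$. Put $r(t)=\psi(e^{t/\beta})$, $t_0=\beta\ln Y$ and $t_1=\beta\ln T$. The function $r$ is non-increasing, and
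\begin{equation}\label{eq:r}
ce^{-t}\leq r(t)\leq\delta\qquad\text{for }t\geq t_0 .
\end{equation}
In particular, $t_0\geq2$ when $\delta$ is small. For $0<\eta\leq1$, define
\[
E^\pm=\bigl\{b(u,t):t_0\leq t\mp\eta<t_1,\ |u|<e^{\pm\eta}\,r(t\mp\eta)\bigr\}.
\]
A shift in $t$ gives their volumes exactly:
\begin{equation}\label{eq:volume}
m(E^\pm)=e^{\pm2d\eta}\,\omega_d\int_{t_0}^{t_1}r(t)^de^{td}\dd t=e^{\pm2d\eta}\,\beta\,\omega_d\,\bigl(\Psi(T)-\Psi(Y)\bigr).
\end{equation}

\begin{lemma}\label{lem:sandwich}
Let $\eta=C_1\delta$, where $C_1$ is large enough in terms of $c$, and $\delta$ is so small that $\eta\leq1$. Then, for all $p\in P_\delta$ and $k\in K$,
\[
\cA_{E^-}\widehat f(pk\G)\leq J\,\cN_\psi(k^{-1}x_0,T)\leq\cA_{E^+}\widehat f(pk\G)+O(Y^n).
\]
\end{lemma}

\begin{proof}
Put $w^\pm(\bv)=\int_{E^\pm}f(b^{-1}p\bv)\dd b$. By \eqref{eq:J} we have $0\leq w^\pm\leq J$, and by definition
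\[
\cA_{E^\pm}\widehat f(pk\G)=\sum_{\bv\in k\cL}w^\pm(\bv).
\]
Write $s=s(\bv)$ and $\rho=\rho(\bv)$. Since the norm and the distance are $K$-invariant, $\cN_\psi(k^{-1}x_0,T)$ is the number of $\bv\in k\cL$ such that
\begin{equation}\label{eq:region}
0\leq s<t_1,\qquad\rho<r(s).
\end{equation}
Only $O(Y^n)$ vectors of $k\cL$ have $s<t_0+2$. So the two implications below suffice. The implied constants in their proofs do not depend on $C_1$.

\smallskip
\emph{If $w^-(\bv)\neq0$, then \eqref{eq:region} holds.} Choose $b(u,t)\in E^-$ with $p\bv\in b(u,t)\cO_\delta\be$. Then $t\geq t_0-\eta\geq1$ and $|u|\leq\delta$, so Lemma~\ref{lem:compare} applies. It gives $|s-t|\leq\eta$, and thus $0\leq s\leq t+\eta<t_1$. By \eqref{eq:r} we have $e^{-t}\lesssim_cr(t+\eta)$, so the lemma also gives
\[
\rho\leq\bigl(e^{-\eta}+O_c(\delta)\bigr)\,r(t+\eta)<r(t+\eta)\leq r(s).
\]

\smallskip
\emph{If \eqref{eq:region} holds and $s\geq t_0+2$, then $w^+(\bv)=J$.} Here $\rho\leq\delta$. By \eqref{eq:p}, the line $[p\bv]$ lies in the open cell, that is, $p\bv\in B\be$. In view of \eqref{eq:J}, we must show that every $b=b(u,t)$ with $f(b^{-1}p\bv)\neq0$ belongs to $E^+$. Lemma~\ref{lem:compare} gives $|s-t|\leq\eta$, and thus $t_0\leq t-\eta\leq s<t_1$. By \eqref{eq:r} we have $e^{-t}\lesssim_cr(s)$, so the lemma also gives
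\[
|u|\leq\bigl(1+O_c(\delta)\bigr)\,r(s)<e^{\eta}\,r(s)\leq e^\eta\,r(t-\eta).\qedhere
\]
\end{proof}

\section{From mixing to the mean estimate}\label{sec:mixing}

In the next two lemmas, $E$ is an arbitrary bounded Borel subset of $B$ of positive measure. The constants do not depend on $E$.

\subsection{Averages of smooth functions}

\begin{lemma}\label{lem:L2}
There is $\theta_0\in(0,1)$ such that, for every real $\Phi\in C_c^\infty(\Omega)$ with integral $1$,
\[
\|\cA_E\Phi-m(E)\|_2\lesssim\cS_\ell(\Phi)\,m(E)^{1-\theta_0}.
\]
\end{lemma}

\begin{proof}
Expanding the square and applying Theorem~\ref{thm:mixing}, we find
\[
\|\cA_E\Phi-m(E)\|_2^2\lesssim\cS_\ell(\Phi)^2\int_E\int_E\|b_1^{-1}b_2\|^{-\xi}\dd b_2\dd b_1 .
\]
Split the inner integral according to whether $\|b_1^{-1}b_2\|\leq R$. By \eqref{eq:growth} and left invariance, it is $O(R^{2d}+m(E)R^{-\xi})$. The choice $R=m(E)^{1/(2d+\xi)}$ proves the lemma with $2\theta_0=\xi/(2d+\xi)$.
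\end{proof}

\subsection{Averages of the Siegel transform}

\begin{lemma}\label{lem:L1}
There is $\theta\in(0,1)$ such that, for all $0<\delta\leq1$,
\[
\|\cA_E\widehat f-\varkappa_0\,m(E)\|_1\lesssim\delta^{-1}m(E)^{1-\theta}.
\]
\end{lemma}

\begin{proof}
Fix a non-negative $\varphi_L\in C_c^\infty(L)$ of integral $1$. Define $\varphi\in C_c^\infty(G)$ by $\varphi(bl)=f(b\be)\varphi_L(l)$ on $BL$, and by $0$ elsewhere. Then $\int_L\varphi(gl)\dd l=f(g\be)$ for every $g\in G$, and $\int_G\varphi\dd g=1$ by \eqref{eq:Haar}. For $h\in G$, the function
\[
\Phi_h(g\G)=\sum_{\gamma\in\G}\varphi(g\gamma h)
\]
belongs to $C_c^\infty(\Omega)$, is non-negative, and has integral $1$. The stabilizer of $g_i\be$ in $\G$ is $\G_i=g_i\Lambda_ig_i^{-1}$. Cutting $L$ into the translates $\lambda\cF_i$ of Lemma~\ref{lem:reduction}, we obtain
\begin{equation}\label{eq:superposition}
\widehat f(g\G)=\sum_i\sum_{\gamma\in\G/\G_i}\int_L\varphi(g\gamma g_il)\dd l=\sum_i\int_{\cF_i}\Phi_{g_il}(g\G)\dd l .
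\end{equation}

The support of $\varphi$ lies in a compact subset $Q$ of $BL$ that does not depend on $\delta$, and its derivatives of order at most $\ell$ are $O(\delta^{-d-1-\ell})$. If $g\gamma_1h$ and $g\gamma_2h$ both lie in $Q$, then $\gamma_1^{-1}\gamma_2\in hQ^{-1}Qh^{-1}$ has norm $O(\|h\|^2)$. By \eqref{eq:growth}, at most $O(\|h\|^{2n^2})$ terms therefore contribute to $\Phi_h$ at any point. Hence
\[
\cS_\ell(\Phi_h)\lesssim(\|h\|/\delta)^N,\qquad N=\max\{2n^2,\,d+1+\ell\}.
\]

We now have two bounds for $\|\cA_E\Phi_h-m(E)\|_1$. It is at most $2m(E)$, since $\cA_E\Phi_h$ is non-negative with integral $m(E)$. By Lemma~\ref{lem:L2}, it is also $O\bigl((\|h\|/\delta)^Nm(E)^{1-\theta_0}\bigr)$. Take the geometric mean of these bounds, with weight $\varepsilon_0/N$ on the second:
\[
\|\cA_E\Phi_h-m(E)\|_1\lesssim(\|h\|/\delta)^{\varepsilon_0}\,m(E)^{1-\theta},\qquad\theta=\theta_0\varepsilon_0/N .
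\]
By \eqref{eq:superposition} and the definition of $\varkappa_0$,
\begin{align*}
\|\cA_E\widehat f-\varkappa_0m(E)\|_1&\leq\sum_i\int_{\cF_i}\|\cA_E\Phi_{g_il}-m(E)\|_1\dd l\\
&\lesssim\delta^{-\varepsilon_0}m(E)^{1-\theta}\sum_i\int_{\cF_i}\|l\|^{\varepsilon_0}\dd l .
\end{align*}
The last sum is finite by Lemma~\ref{lem:reduction}, and $\varepsilon_0\leq1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mean}}
If $T\leq Y$, then $\cN_\psi(x,T)\lesssim Y^n$ and $\Psi(T)\leq\Psi(Y)$, and there is nothing to prove. Suppose that $T>Y$. Take $E^\pm$ as in Lemma~\ref{lem:sandwich}, and put
\[
\Delta=\bigl|\cA_{E^+}\widehat f-\varkappa_0m(E^+)\bigr|+\bigl|\cA_{E^-}\widehat f-\varkappa_0m(E^-)\bigr|.
\]
By \eqref{eq:volume} and \eqref{eq:kappa},
\[
\varkappa_0m(E^\pm)=(1+O_c(\delta))\,\varkappa\,\bigl(\Psi(T)-\Psi(Y)\bigr).
\]
Since $J=1+O(\delta)$, Lemma~\ref{lem:sandwich} shows that, for all $p\in P_\delta$ and $k\in K$,
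\begin{equation}\label{eq:pointwise}
\bigl|\cN_\psi(k^{-1}x_0,T)-\varkappa\Psi(T)\bigr|\lesssim_c\Delta(pk\G)+\delta\,\Psi(T)+Y^n+\Psi(Y).
\end{equation}
We average this over $p\in P_\delta$ and $k\in K$. The left side does not depend on $p$, and $k\mapsto k^{-1}x_0$ sends $\mathrm{d}k$ to $\sigma_X$, so its average is the integral to be estimated. On the right, the relatively compact set $P_1K$ maps to $\Omega$ with bounded multiplicity. By \eqref{eq:Haar} and Lemma~\ref{lem:L1},
\[
\int_{P_\delta}\int_K\Delta(pk\G)\dd k\dd p\leq\int_{P_1K}\Delta(g\G)\dd g\lesssim\|\Delta\|_1\lesssim\delta^{-1}\Psi(T)^{1-\theta}.
\]
As $P_\delta$ has measure $\asymp\delta^{\dim P}$, the proposition follows with $D=\dim P+1$.\qed

\section{Proof of Theorem~\ref{thm:B}}

The measure $V(r)=\sigma_X(B_X(x,r))$ does not depend on $x$; we set $V(r)=0$ for $r\leq0$. For small $\delta$, we have $V(\delta)=\omega_d\delta^d(1+O(\delta))/\vol(X)$. Moreover, $V(r\pm\delta)=V(r)+O(\delta)$ uniformly in $r$. Indeed, the difference of two concentric balls is covered by the image, under the Riemannian exponential map, of a Euclidean shell of the same width and of radius at most the diameter of $X$.

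Apply Proposition~\ref{prop:mean} to the constant function $\psi=\delta$, with $c=1$ and $Y=\delta^{-1/\beta}$. Here $\Psi(T)=\delta^d(T^{\beta d}-1)/(\beta d)$ and $\Psi(Y)\lesssim1$. A rational point $v$ with $1\leq H(v)<T$ is counted by $\cN_\psi(x',T)$ exactly when $x'\in B_X(v,\delta)$. The triangle inequality therefore gives
\[
\int_{B_X(x,r-\delta)}\cN_\psi(\cdot,T)\dd\sigma_X\leq V(\delta)\,\cN_\chi(x,r,T)\leq\int_{B_X(x,r+\delta)}\cN_\psi(\cdot,T)\dd\sigma_X .
\]
By the proposition, both integrals are equal to
\[
\varkappa\Psi(T)V(r)+O\bigl(\delta\Psi(T)+\delta^{-D}\Psi(T)^{1-\theta}+\delta^{-n/\beta}\bigr).
\]
Divide by $V(\delta)$ and put $D''=d+\max\{D,n/\beta\}$. By \eqref{eq:kappa},
\[
\cN_\chi(x,r,T)=\varkappa'\,V(r)\,T^{\beta d}+O\bigl(\delta\,T^{\beta d}+\delta^{-D''}T^{(1-\theta)\beta d}\bigr).
\]
It remains to take $\delta=T^{-\varepsilon'}$ with $\varepsilon'=\theta\beta d/(D''+1)$.\qed

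\begin{remark}
The two theorems confirm that the number $\beta$ defined by \eqref{eq:beta} is the Diophantine exponent. For $\tau\leq\beta$, Theorem~\ref{thm:A} gives infinitely many solutions of $d(x,v)<cH(v)^{-\tau}$ for almost every $x$. By Theorem~\ref{thm:B}, there are $O(T^{\beta d})$ rational points of height less than $T$. So for $\tau>\beta$, the Borel--Cantelli lemma leaves only finitely many solutions for almost every $x$.
\end{remark}

\section{Applications}

To prove Corollary~\ref{cor:examples}, we check the standing hypotheses and read off $\beta$ from \eqref{eq:beta}. In both cases the norm and the metric are $K$-invariant, as above.

\subsection{Grassmannians}
Let $\bG=\SL_q$ act on $\bigwedge^j\Q^q$, and let $x_0$ be the line through $\be_1\wedge\dots\wedge\be_j$. Its stabilizer is a maximal parabolic subgroup, with abelian unipotent radical of dimension $d=j(q-j)$. The element $Z$ is diagonal, with $j$ entries $(q-j)/q$ followed by $q-j$ entries $-j/q$. Hence $1/\beta=j(q-j)/q$.

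\subsection{Quadrics}
Let $\bG$ be the spin group of the form, acting on $\Q^{d+2}$, and let $x_0$ be a rational isotropic line. The group $\bG$ is almost $\Q$-simple unless the form has four variables and square discriminant. For an isotropic form, this happens only for the sum of two hyperbolic planes, which we excluded. The stabilizer of $x_0$ is a maximal parabolic $\Q$-subgroup with abelian unipotent radical. In a suitable basis $Z=\operatorname{diag}(1,0,\dots,0,-1)$, so $\beta=1$.

\begin{thebibliography}{99}

\bibitem{AG22}
M.~Alam and A.~Ghosh, \emph{Quantitative rational approximation on spheres}, Selecta Math. (N.S.) \textbf{28} (2022), Paper No.~86.

\bibitem{APT16}
J.~Athreya, A.~Parrish and J.~Tseng, \emph{Ergodic theory and Diophantine approximation for translation surfaces and linear forms}, Nonlinearity \textbf{29} (2016), 2173--2190.

\bibitem{Borel69}
A.~Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

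\bibitem{BT65}
A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem{DRS93}
W.~Duke, Z.~Rudnick and P.~Sarnak, \emph{Density of integer points on affine homogeneous varieties}, Duke Math. J. \textbf{71} (1993), 143--179.

\bibitem{EM93}
A.~Eskin and C.~McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. \textbf{71} (1993), 181--209.

\bibitem{GGN22}
A.~Ghosh, A.~Gorodnik and A.~Nevo, \emph{Counting intrinsic Diophantine approximations in simple algebraic groups}, Israel J. Math. \textbf{251} (2022), 443--466.

\bibitem{GN12}
A.~Gorodnik and A.~Nevo, \emph{Counting lattice points}, J. Reine Angew. Math. \textbf{663} (2012), 127--176.

\bibitem{HS25}
Z.~Huang and N.~de~Saxc\'e, \emph{Local distribution of rational points in flag varieties}, arXiv:2510.09954.

\bibitem{KY23}
D.~Kelmer and S.~Yu, \emph{Second moment of the light-cone Siegel transform}, Adv. Math. \textbf{432} (2023), Paper No.~109270.

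\bibitem{KY26}
D.~Kelmer and S.~Yu, \emph{Second moment of incomplete Eisenstein series revisited}, arXiv:2611.05764.

\bibitem{Khintchine26}
A.~Khintchine, \emph{Zur metrischen Theorie der diophantischen Approximationen}, Math. Z. \textbf{24} (1926), 706--714.

\bibitem{KM99}
D.~Y. Kleinbock and G.~A. Margulis, \emph{Logarithm laws for flows on homogeneous spaces}, Invent. Math. \textbf{138} (1999), 451--494.

\bibitem{Knapp02}
A.~W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, Boston, 2002.

\bibitem{Ouaggag23}
Z.~Ouaggag, \emph{Effective rational approximation on spheres}, arXiv:2206.08924.

\bibitem{P24}
R.~Pfitscher, \emph{Counting rational approximations on rank one flag varieties}, arXiv:2410.16508.

\bibitem{P25}
R.~Pfitscher, \emph{Integrability of Siegel transforms and an application}, arXiv:2511.15568.

\bibitem{PY26}
R.~Pfitscher and S.~Yu, \emph{A Schmidt counting theorem for Grassmannians}, arXiv:2611.35829.

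\bibitem{deSaxce20}
N.~de~Saxc\'e, \emph{Groupes arithm\'etiques et approximation diophantienne}, habilitation thesis, 2020.

\bibitem{Schmidt60}
W.~M. Schmidt, \emph{A metrical theorem in Diophantine approximation}, Canad. J. Math. \textbf{12} (1960), 619--631.

\end{thebibliography}

\end{document}
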